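\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\pl}{\partial}
\newcommand{\oa}{\omega}
\newcommand{\Oa}{\Omega}
\newcommand{\sa}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\ea}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}_a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Physical vacuum with damping and gravity]{A Short Proof of Global Existence for the Physical Vacuum Problem of Compressible Euler Equations with Damping and Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
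\subjclass[2020]{35Q35, 76N10}

\begin{abstract}
A short proof is given of Zeng's theorem that small perturbations of the hydrostatic state of a damped polytropic gas, with a flat bottom and a physical vacuum boundary, exist for all time and come to rest exponentially fast in dimensions $n=1,2,3$. The norms, the hypotheses and the local theory taken as starting point are those of the original. The proof rests on one estimate, which bounds the weighted energy of the displacement or of the velocity by its initial value and the curl, and on the Cauchy invariants, which give the curl in closed form. It needs no cut-off functions, energy estimates for normal derivatives, Hodge decomposition or fractional Sobolev spaces. As a by-product, the vacuum boundary and the Eulerian density converge exponentially for $n=2,3$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

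We study a layer of polytropic gas that lies on a flat bottom, borders on vacuum from above, and is subject to gravity and friction. Its density $\rho$, velocity $u$ and height $\Gamma$ solve
\begin{subequations}\label{euler}
\begin{align}
&\pl_t\rho+\dv(\rho u)=0 &&\text{in }\Oa(t)=\{0<x_n<\Gamma(t,x_*)\},\\
&\pl_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\ga=-\rho u-\rho g e_n &&\text{in }\Oa(t),\\
&\rho=0,\quad \pl_t\Gamma+u_*\cdot\nabla_*\Gamma=u_n &&\text{on }\{x_n=\Gamma(t,x_*)\},\\
&u_n=0 &&\text{on }\{x_n=0\},\\
&(\rho,u)=(\rho_0,u_0) &&\text{on }\Oa(0).
\end{align}
\end{subequations}
Here $n\in\{1,2,3\}$, $x=(x_*,x_n)\in\mathbb T^{n-1}\times\mathbb R$, the torus has unit volume, $\ga>1$, and $g>0$ is fixed. The free surface is a physical vacuum boundary if the squared sound speed $\ga\rho^{\ga-1}$ has a finite, nonzero normal derivative there (cf.\ \cite{Liu}). For each total mass $M$ there is a stationary solution of this kind:
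\[
\bar\rho=\big(\nu(\hbar-x_n)\big)^{\iota},\quad \bar u=0\quad\text{in }\Oa=\mathbb T^{n-1}\times(0,\hbar),\qquad
\iota=\frac1{\ga-1},\quad \nu=\frac{g}{\iota+1},\quad (\nu\hbar)^{\iota+1}=Mg.
\]
Zeng \cite{Z} proved that small perturbations of this state are global in time and that their velocity decays exponentially. Our purpose is to give a simpler proof of that theorem.

The local theory of physical vacuum boundaries is due to Coutand and Shkoller \cite{CS1,CS3} and to Jang and Masmoudi \cite{JM1,JM3}; see \cite{CLS} for a priori estimates and \cite{IT} for an Eulerian treatment. Without gravity, global solutions are known near expanding backgrounds: affine motions for the undamped equations \cite{HJ,SS}, and Barenblatt solutions for the damped ones \cite{LZ,Z21,Z25}. In \eqref{euler} the background does not expand, and decay has to be extracted from the friction.

To our knowledge, \cite{Z} contains the only previous proof. It cuts the layer in two. Near the vacuum, every normal derivative gets its own energy estimate, as in \cite{JM3}. Near the bottom, normal derivatives are recovered by elliptic estimates and the Hodge decomposition. The cut-off errors are then absorbed through a hierarchy of large constants. This is done once for $n=1$, once for the velocity when $n=2,3$, and once more for the displacement. The nonlinear terms require a long case analysis with fractional embeddings.

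We replace the three rounds by a single estimate. If $F$ is the displacement $\oa$ or the velocity $v$, and $\E[F]$ is its weighted energy, then for all small $\kappa\ge0$
\begin{equation}\label{key}
\sup_{s\le t}e^{\kappa s}\E[F](s)\les \E[F](0)+\sup_{s\le t}e^{\kappa s}\|\Curl F\|^2(s).
\end{equation}
The curl of $v$ decays, so $v$ decays. The curl of $\oa$ is then bounded, so $\oa$ is bounded. For $n=1$ there is no curl, so $\oa$ decays too. Three facts keep the argument short.
\begin{enumerate}
\item The vertical momentum equation is a first-order ODE in the vertical variable for one entry of the stress. A Hardy-type identity inverts it across the whole layer, and the term at the bottom has the good sign. Only tangential derivatives therefore need energy estimates.
\item With friction, the Cauchy invariants equal $e^{-t}$ times their initial value. The curl is thus an algebraic function of the deformation gradient and the data.
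\item The weighted spaces are algebras, and one choice of exponent proves all the product estimates.
\end{enumerate}

Much of this has precedents. From \cite{Z} we keep the functionals, the multiplier $2\pl_tG+G$, the vanishing of the flux at the bottom, the use of horizontal momentum, and the plan of proving decay of $v$ before boundedness of $\oa$. Combining tangential energies with elliptic estimates goes back to \cite{CLS,CS3}. The expansion of a square behind (1) was used in one dimension by Luo and Zeng \cite{LZ}. The weights, and the splitting of the potential energy into gradient, divergence and curl, come from \cite{JM3}. For the Cauchy invariants see \cite{FV}, and for their use in free boundary problems see \cite{KTV,DL}. Our contribution is the reduction of the theorem to \eqref{key}, together with its elementary proof. As in \cite{Z}, local existence is quoted (Section \ref{s-proof}); all the estimates are proved here.

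\medskip
\noindent{\bf Notation.} We write $X\les Y$ if $X\le CY$ with $C$ determined by $\ga$ and $M$. Put $\sa(y)=\nu(\hbar-y_n)$ and
\[
\ip{f}{h}_c=\int_\Oa\sa^c f\cdot h\,dy,\qquad |f|_c^2=\ip ff_c .
\]
For a vector field $F$ we set $(\pl F)_{ij}=\pl_jF_i$ and $\Curl F=\pl F-(\pl F)^T$. The divergence of a matrix is taken along its rows. The index $a$ runs over $1,\dots,n-1$. For $\al=(\al_0,\dots,\al_n)$ we let $D^\al=\pl_t^{\al_0}\pl_1^{\al_1}\cdots\pl_n^{\al_n}$, and we call $\al$ \emph{tangential} if $\al_n=0$.

\section{The one-, two- and three-dimensional motions}

As in \cite{Z}, let $x(t,y)$ be the flow of $u$ starting from a diffeomorphism $x_0:\Oa\to\Oa(0)$ that preserves the bottom and satisfies $\rho_0(x_0)\det\pl x_0=\bar\rho$. Set
\[
\oa=x-y,\qquad v=\pl_t\oa,\qquad A=(\pl x)^{-1},\qquad J=\det\pl x .
\]
Conservation of mass gives $\rho(t,x(t,y))=\sa^\iota/J$, and the momentum equation becomes
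\begin{equation}\label{grad}
(\pl x)^T(\pl_tv+v)+\pl q=0,\qquad q=(\iota+1)\sa J^{1-\ga}+g(x_n-\hbar).
\end{equation}
Multiply by $\sa^\iota A^T$, and use $\dv(JA^T)=0$ and $\pl_n\sa^{\iota+1}=-g\sa^\iota$. Problem \eqref{euler} then takes the form
\begin{equation}\label{lag}
\begin{aligned}
&\sa^\iota(\pl_t^2\oa+\pl_t\oa)=\dv\big(\sa^{\iota+1}\Phi(\pl\oa)\big)\ \text{ in }\Oa,\qquad \oa_n=0\ \text{ on }\{y_n=0\},\\
&(\oa,v)|_{t=0}=(x_0-y,\,u_0(x_0)),
\end{aligned}
\end{equation}
where $\Phi(P)=I-\det(I+P)^{1-\ga}(I+P)^{-T}$.

\subsection{Notation and main results}
Let $N=[\iota]+4$ if $n=1$, and $N=[\iota]+n+4$ if $n=2,3$. The following quantities are evaluated at a fixed time, but include time derivatives:
\[
\|f\|_k^2=\sum_{|\al|\le k}|D^\al f|^2_{\iota+1+\al_n},\qquad
\E_k[F]=\sum_{|\al|\le k}\Big(|D^\al\pl_tF|^2_{\iota+\al_n}+|D^\al F|^2_{\iota+\al_n}+|D^\al\pl F|^2_{\iota+1+\al_n}\Big).
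\]
With $\Curl_xv=\pl v\,A-(\pl v\,A)^T$, define
\[
\E=\E_N[\oa],\qquad \E_I=\E_{N-1}[v],\qquad \E_{II}=\E-\E_I,\qquad
\V=\sum_{|\al|=N,\ \al_0=0}|D^\al\Curl_xv|^2_{\iota+1+\al_n}.
\]
These are the functionals of \cite{Z}, up to a factor $2$ in $\V$. Note that $\V=0$ for $n=1$.

A \emph{smooth solution} is one for which each derivative in $\E$ is continuous in $t$ with values in its weighted $L^2$ space. The time derivatives in $\E(0)$ are computed from the equation. The data are understood to be compatible, as they must be for such a solution: $\pl_t^m\oa_n=0$ on $\{t=0,\ y_n=0\}$ for $m\le N$.

\begin{thm}\label{main}
Let $n\in\{1,2,3\}$. There are $\bar\ea>0$, $C>0$ and $\da\in(0,1]$, determined by $\ga$ and $M$, with the following property. If $(\E+\V)(0)\le\bar\ea$, then \eqref{lag} has a smooth solution on $[0,\infty)\times\Oa$, and
\[
e^{\da t}\E_I(t)+\E_{II}(t)+e^{2t}\V(t)\le C(\E+\V)(0)\qquad\text{for }t\ge0.
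\]
If $n=1$, then moreover $\E(t)\le Ce^{-\da t}\E(0)$.
\end{thm}

This contains Theorems 2.1 and 3.1 of \cite{Z}. In the original variables it has the following consequence.

\begin{thm}\label{cor}
Under the same hypothesis, put $\eta^2=(\E+\V)(0)$. Then \eqref{euler} has a global solution with
\begin{align}
&|u(t,x)|+|\Gamma(t,x_*)-\hbar|+|\rho^{\ga-1}(t,x)-\nu(\hbar-x_n)|\les \eta\, e^{-\da t/2} &&\text{for }x\in\Oa(t),\label{c1}\\
&|\rho(t,x(t,y))-\bar\rho(y)|\les\eta\,\bar\rho(y) &&\text{for }y\in\Oa.\label{c2}
\end{align}
If $n=1$, then \eqref{c2} holds with an extra factor $e^{-\da t/2}$, and $|d^m\Gamma/dt^m|\les\eta e^{-\da t/2}$ for $m=1,2,3$.
\end{thm}

This contains Theorems 2.2 and 3.2 of \cite{Z}. For $n=2,3$, those results state that the boundary and the density stay close to equilibrium, while \eqref{c1} shows that they converge.

\subsection{Proof of Theorems \ref{main} and \ref{cor}}\label{s-proof}
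We start from the same local theory as \cite[Sections 2.2 and 3.2]{Z}, namely that of \cite{CS1,CS3,JM1,JM3}, in the following form.

\begin{quote}
\emph{There is $\ea_*>0$ such that, for compatible data with $(\E+\V)(0)<\ea_*$, problem \eqref{lag} has a smooth solution on some interval $[0,T]$, and this solution can be continued as long as $\E+\V\le\ea_*$.}
\end{quote}

\noindent Those four papers are written, each in its own norms, for a gas without a bottom or external forces. The version above is taken as known in \cite{Z}, and we do not rederive it either. It is used only in the continuation argument below. The long-time content of Theorem \ref{main} is the next proposition, which does not depend on it.

\begin{prop}\label{apriori}
There are $\ea_0>0$ and $\da\in(0,1]$, determined by $\ga$ and $M$, such that every smooth solution of \eqref{lag} with $\E\le\ea_0^2$ on $[0,T]$ and $\V(0)<\infty$ satisfies
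\[
e^{\da t}\E_I(t)\les\E_I(0),\qquad \E(t)+e^{2t}\V(t)\les(\E+\V)(0),\qquad t\in[0,T].
\]
If $n=1$, then also $e^{\da t}\E(t)\les\E(0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\bar\ea$, the proposition improves the bound $\E\le\ea_0^2$ to $\E+\V\le\frac12\min\{\ea_0^2,\ea_*\}$. Since $\E$ is continuous, the improved bound holds as long as the solution exists. Hence the solution is global, and the proposition gives the estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cor}]
By \eqref{alg} in the Appendix,
\[
\|\pl\oa\|_{L^\infty}\les\sqrt\E,\qquad \|v\|_{L^\infty}+\|\pl_tv\|_{L^\infty}\les\sqrt{\E_I}.
\]
So $x(t,\cdot)$ is a diffeomorphism onto the region under a graph. The bounds for $u$ and for $\rho(t,x(t,y))=\bar\rho(y)/J$ follow.

By \eqref{grad}, $|\pl q|\les\sqrt{\E_I}$. Moreover $q=(\iota+1)\big(\rho^{\ga-1}-\nu(\hbar-x_n)\big)$, which equals $g(\Gamma-\hbar)$ on the free surface. If $q(t,\cdot)$ were positive on $\overline\Oa$, we would have $\Gamma>\hbar$ and $\rho>\bar\rho$, and the mass would exceed $M$. Likewise $q(t,\cdot)$ cannot be negative throughout. Thus it has a zero, so $|q|\les\sqrt{\E_I}$, which gives \eqref{c1}.

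Finally, let $n=1$ and $m\le3$. By the Cauchy--Schwarz inequality and \eqref{emb2} with $c=\iota-[\iota]<1$,
\[
\Big|\frac{d^m\Gamma}{dt^m}\Big|=\Big|\int_0^\hbar\pl_t^m\pl_y\oa\,dy\Big|\les|\pl_t^m\pl_y\oa|_c\les\sqrt\E.\qedhere
\]
\end{proof}

\subsection{A priori estimates}
We now prove Proposition \ref{apriori}. Throughout, $\E\le\ea_0^2$ on $[0,T]$, $\ea_0$ is small, and the implied constants do not depend on $\ea_0$. The only property of $N$ that we use is $N\ge[\iota]+n+3$.

\subsubsection{Preliminaries}
The map $\Phi$ is the gradient of $\tr P+\iota\det(I+P)^{1-\ga}$, so $\Lambda=\Phi'(\pl\oa)$ is a symmetric operator on matrices. We have $\Phi(0)=0$, and $L=\Phi'(0)$ satisfies
\begin{equation}\label{L}
LP=P^T+(\ga-1)(\tr P)I,\qquad LP\cdot P\ge\tr(P^2)=|P|^2-\tfrac12|P-P^T|^2 .
\end{equation}
By \eqref{alg}, $\|\cdot\|_N$ is an algebra norm. Since $\|\pl\oa\|_N\le\ea_0$, we may sum Taylor series in it, and we obtain
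\begin{equation}\label{coef}
\|A-I\|_N+\|\Lambda-L\|_N\les\ea_0,\qquad \|\Phi(\pl\oa)-L\pl\oa\|_N\les\ea_0\|\pl\oa\|_N .
\end{equation}
In particular $|\Lambda-L|+|\pl_t\Lambda|\les\ea_0$ pointwise.

From now on, $(F,k,S)$ denotes either of the triples
\[
\big(\oa,\ N,\ \Phi(\pl\oa)\big)\qquad\text{and}\qquad\big(v,\ N-1,\ \Lambda\pl v\big).
\]
Since $\pl_t\Phi(\pl\oa)=\Lambda\pl v$, in both cases \eqref{lag}, \eqref{coef} and \eqref{alg} give
\begin{equation}\label{both}
\sa^\iota(\pl_t^2F+\pl_tF)=\dv(\sa^{\iota+1}S),\qquad \|S-L\pl F\|_k\les\ea_0\|\pl F\|_k,\qquad \E_I\le\E_k[F].
\end{equation}

Let $X$ be the space of vector fields $\phi$ with $|\phi|_\iota+|\pl\phi|_{\iota+1}<\infty$ and $\phi_n=0$ on the bottom. Then
\begin{equation}\label{weak}
\ip{\pl_t^2\oa+\pl_t\oa}{\phi}_\iota+\ip{\Phi(\pl\oa)}{\pl\phi}_{\iota+1}=0\qquad\text{for all }\phi\in X.
\end{equation}
Indeed, on the bottom $\pl_ax_n=0$, hence $A_{na}=0$ and $\Phi_{an}=0$, so the flux $\sum_i\Phi_{in}\phi_i$ vanishes. The flux through $\{y_n=s\}$ tends to zero along a sequence $s\to\hbar$, because $\Phi(\pl\oa)$ is bounded and $|\phi|_\iota<\infty$.

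Testing \eqref{weak} with constant horizontal vectors shows that
\[
z(t)=M^{-1}\int_\Oa\sa^\iota(\oa_1,\dots,\oa_{n-1},0)\,dy
\]
solves $z''+z'=0$. Hence $z(t)=z(0)+(1-e^{-t})z'(0)$, where $|z(0)|^2\les\E(0)$ and $|z'(0)|^2\les\E_I(0)$. So the contribution of $z$ to the energies obeys the bounds of Proposition \ref{apriori}. The field $\oa-z$ solves the same equation and boundary condition, with the same $\V$ and with energies no larger than those of $\oa$. We may therefore assume that
\begin{equation}\label{mean}
\int_\Oa\sa^\iota\oa_a\,dy=0\qquad\text{for all }t\text{ and all }a<n.
\end{equation}

\subsubsection{Curl estimates}

\begin{lem}
For $t\in[0,T]$,
\begin{align}
\V(t)&\les e^{-2t}(\E+\V)(0),\label{cu1}\\
\|\Curl v\|_{N-1}^2(t)&\les e^{-2t}\E_I(0)+\ea_0^2\E_I(t),\label{cu2}\\
\|\Curl\oa\|_N^2(t)&\les(\E+\V)(0)+\ea_0^2\E(t)+\Big(\int_0^t\sqrt{\E_I}\,ds\Big)^2.\label{cu3}
\end{align}
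\end{lem}

\begin{proof}
For matrices write $P\wedge Q=P^TQ-Q^TP$, and let $\Theta=\pl x\wedge\pl v$. By \eqref{grad},
\[
\pl_t\Theta+\Theta=\pl x\wedge\pl(\pl_tv+v)=\Curl\big((\pl x)^T(\pl_tv+v)\big)=0.
\]
Thus $\Theta=e^{-t}\Theta_0$. Written out in two ways, this says
\begin{equation}\label{cauchy}
\Curl_xv=e^{-t}A^T\Theta_0A,\qquad \Curl v=e^{-t}\Theta_0-\pl\oa\wedge\pl v .
\end{equation}
Regard $\Theta_0$ as a function independent of time. Applying \eqref{alg} to $\Theta_0=(\pl x\wedge\pl v)|_{t=0}$ and to $\Theta_0=\big((\pl x)^T\Curl_xv\ \pl x\big)|_{t=0}$, we get
\[
\|\Theta_0\|_{N-1}^2\les\E_I(0),\qquad\|\Theta_0\|_N^2\les(\E_I+\V)(0).
\]
Now \eqref{cu1} and \eqref{cu2} follow from \eqref{cauchy}, \eqref{coef} and \eqref{alg}.

For $|\al|\le N$ we have
\[
\pl_t(\pl x\wedge D^\al\pl\oa)=D^\al(e^{-t}\Theta_0)-\big(D^\al(\pl\oa\wedge\pl v)-\pl\oa\wedge D^\al\pl v\big)+\pl v\wedge D^\al\pl\oa .
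\]
By \eqref{alg} and \eqref{comm}, the norm $|\cdot|_{\iota+1+\al_n}$ of the right side is at most $C\big(e^{-t}\|\Theta_0\|_N+\ea_0\sqrt{\E_I}\big)$. Integrating in time and using
$D^\al\Curl\oa=\pl x\wedge D^\al\pl\oa-\pl\oa\wedge D^\al\pl\oa$, we obtain \eqref{cu3}.
\end{proof}

\subsubsection{Elliptic estimates}
Let $\mathcal B_i$ be the sum of the terms of $\E_k[F]$ with $\al_n\le i$. Then $\mathcal B_0$ is the tangential energy, and $\mathcal B_k=\E_k[F]$.

\begin{lem}\label{elliptic}
For $t\in[0,T]$, we have $\E_k[F]\les\mathcal B_0+\|\Curl F\|_k^2$.
\end{lem}

\begin{proof}
Put $R=S-L\pl F$. By \eqref{both} and the smallness of $\ea_0$, it suffices to prove
\begin{equation}\label{step}
\mathcal B_i\les\mathcal B_{i-1}+\|R\|_k^2+\|\Curl F\|_k^2,\qquad1\le i\le k.
\end{equation}
Let $|\al|\le k$ and $\al_n=i$, and write $D^\al=D^\beta\pl_n$. The quantities
\[
|D^\al\pl_tF|_{\iota+i},\qquad|D^\al F|_{\iota+i},\qquad|D^\al\pl_aF|_{\iota+i+1}
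\]
involve derivatives of $\pl_nF$ of order at most $k$, of which only $i-1$ are normal. So they are $\les\sqrt{\mathcal B_{i-1}}$. Only $D^\al\pl_nF$ remains. By \eqref{L},
\[
\pl_nF_a=\pl_aF_n+(\Curl F)_{an},\qquad\ga\,\pl_nF_n=S_{nn}-R_{nn}-(\ga-1)\sum_a\pl_aF_a ,
\]
so it is enough to bound $|D^\al S_{nn}|_{\iota+i+1}$.

Divide the last component of the equation in \eqref{both} by $\sa^\iota$ and apply $D^\beta$. For $f=D^\beta S_{nn}$ this gives
\[
\sa\pl_nf-\nu(\iota+i)f=D^\beta(\pl_t^2F_n+\pl_tF_n)-\sum_aD^\beta(\sa\pl_aS_{na}).
\]
By \eqref{square} with $c=\iota+i-1$, the norm $|D^\al S_{nn}|_{\iota+i+1}=|\pl_nf|_{c+2}$ is at most the norm $|\cdot|_{\iota+i-1}$ of the right side. The time derivatives there are terms of $\mathcal B_{i-1}$, since $|\beta|\le k-1$ and $\beta_n=i-1$. The last sum contributes at most a constant times
\[
\sum_a\Big(|D^\beta\pl_aS|_{\iota+i+1}+(i-1)\,|D^{\beta'}\pl_aS|_{\iota+i-1}\Big),\qquad\text{where }D^\beta=D^{\beta'}\pl_n\text{ if }i\ge2.
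\]
These terms carry $i-1$ and $i-2$ normal derivatives of $S=L\pl F+R$, with weights at least $\iota+i$ and $\iota+i-1$ respectively. They are therefore $\les\sqrt{\mathcal B_{i-1}}+\|R\|_k$. This proves \eqref{step}.
\end{proof}

\subsubsection{Energy estimates}
The next lemma is the estimate \eqref{key}.

\begin{lem}\label{energy}
There is $\da\in(0,1]$ such that, for $0\le\kappa\le\da$,
\[
\sup_{[0,T]}e^{\kappa t}\E_k[F]\les\E_k[F](0)+\sup_{[0,T]}e^{\kappa t}\|\Curl F\|_k^2 .
\]
\end{lem}

\begin{proof}
Let $\al$ be tangential with $|\al|\le k$, and set $G=D^\al F$ and $U=D^\al S-\Lambda\pl G$. Then $G=D^\beta\oa$ and $D^\al S=D^\beta\Phi(\pl\oa)$ for a tangential $\beta$ with $|\beta|\le N$. Hence
\[
U=D^\al(S-L\pl F)-(\Lambda-L)\pl G,\qquad
\pl_tU=\big(D^\beta(\Lambda\pl v)-\Lambda D^\beta\pl v\big)-(\pl_t\Lambda)\pl G .
\]
In the commutator, $\Lambda$ may be replaced by $\Lambda-L$. So \eqref{coef}, \eqref{both} and \eqref{comm} give
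\begin{equation}\label{U}
|U|_{\iota+1}+|\pl_tU|_{\iota+1}\les\ea_0\sqrt{\E_k[F]} .
\end{equation}

The space $X$ is invariant under horizontal translations, so we may apply $D^\beta$ to \eqref{weak}. We find that $G(t)\in X$ and
\[
\ip{\pl_t^2G+\pl_tG}{\phi}_\iota+\ip{\Lambda\pl G+U}{\pl\phi}_{\iota+1}=0\qquad\text{for all }\phi\in X,
\]
in the sense of distributions in $t$. Take $\phi=2\pl_tG+G$. By the symmetry of $\Lambda$,
\begin{equation}\label{id}
\frac{d}{dt}H_\al+\mathcal D_\al=\ip{(\pl_t\Lambda)\pl G+2\pl_tU}{\pl G}_{\iota+1},
\end{equation}
where
\begin{align*}
H_\al&=|\pl_tG|_\iota^2+\ip{\pl_tG}{G}_\iota+\tfrac12|G|_\iota^2+\ip{\Lambda\pl G+2U}{\pl G}_{\iota+1},\\
\mathcal D_\al&=|\pl_tG|_\iota^2+\ip{\Lambda\pl G+U}{\pl G}_{\iota+1}.
\end{align*}
To justify this choice of $\phi$, first mollify the equation in $t$. Since $\Lambda$ is Lipschitz in $t$, Friedrichs' lemma shows that the resulting commutator and its time derivative tend to zero in the weighted $L^2$ space, locally in time.

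Let $H$ and $\mathcal D$ be the sums of $H_\al$ and $\mathcal D_\al$ over all such $\al$. By \eqref{L},
\[
\ip{\Lambda\pl G}{\pl G}_{\iota+1}\ge(1-C\ea_0)|\pl G|_{\iota+1}^2-\tfrac12|\Curl G|_{\iota+1}^2 ,
\]
and $|G|_\iota\les|\pl G|_{\iota+1}$ by \eqref{mean} and \eqref{poincare}. Together with \eqref{U}, this shows that both $H$ and $\mathcal D$ are at least
\[
C^{-1}\mathcal B_0-C\|\Curl F\|_k^2-C\ea_0\E_k[F].
\]
The right side of \eqref{id} is $O(\ea_0\E_k[F])$. By Lemma \ref{elliptic} and the smallness of $\ea_0$, we conclude that
\[
C^{-1}\E_k[F]-C\|\Curl F\|_k^2\le H\le C\E_k[F],\qquad\frac{dH}{dt}+C^{-1}\E_k[F]\le C\|\Curl F\|_k^2 .
\]
Hence $H'+2\da H\le C\|\Curl F\|_k^2$ for some $\da\in(0,1]$ determined by $\ga$ and $M$. It follows that
\[
\E_k[F](t)\les e^{-2\da t}\E_k[F](0)+\|\Curl F\|_k^2(t)+\int_0^te^{-2\da(t-s)}\|\Curl F\|_k^2(s)\,ds .
\]
Multiplying by $e^{\kappa t}$ proves the lemma.
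\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Apply Lemma \ref{energy} with $F=v$ and $\kappa=\da$, and insert \eqref{cu2}. The term with $\ea_0^2$ is absorbed, and we get $e^{\da t}\E_I(t)\les\E_I(0)$.

The integral in \eqref{cu3} is therefore $\les\sqrt{\E_I(0)}$. Lemma \ref{energy} with $F=\oa$ and $\kappa=0$ now gives $\E(t)\les(\E+\V)(0)$, again after absorbing the term with $\ea_0^2$. The bound for $\V$ is \eqref{cu1}.

If $n=1$, then $\Curl\oa=0$, and Lemma \ref{energy} with $F=\oa$ and $\kappa=\da$ gives $e^{\da t}\E(t)\les\E(0)$.
\end{proof}

\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\thethm}{A-\arabic{thm}}
\setcounter{equation}{0}
\setcounter{thm}{0}
\section*{Appendix}

The constants below may also depend on the exponents $c,\theta$ and on the orders $k,l$. In our applications these take finitely many values, determined by $\ga$.

\medskip
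\noindent{\bf The Hardy inequality.} Let $\Oa'=\Oa\cap\{y_n<\hbar/2\}$.

\begin{lem}
Let $c>-1$, and let $f$ be locally $H^1$ in $\{0\le y_n<\hbar\}$ with $|\pl_nf|_{c+2}<\infty$. Then
\begin{align}
|f|_c&\les|\pl_nf|_{c+2}+\|f\|_{L^2(\Oa')},\label{hardy}\\
|\pl_nf|_{c+2}&\le|\sa\pl_nf-\nu(c+1)f|_c.\label{square}
\end{align}
If $G\in X$ and $\int_\Oa\sa^\iota G_a\,dy=0$ for all $a<n$, then
\begin{equation}\label{poincare}
|G|_\iota\les|\pl G|_{\iota+1}.
\end{equation}
\end{lem}

\begin{proof}
Put $b(s)=\int_{\{y_n=s\}}\sa^{c+1}f^2\,dy_*\ge0$. Integration of $\pl_n(\sa^{c+1}f^2)$ gives
\[
\nu(c+1)\int_{\{y_n<s\}}\sa^cf^2\,dy-2\int_{\{y_n<s\}}\sa^{c+1}f\,\pl_nf\,dy=b(0)-b(s).
\]
Dropping $b(s)$, and using the Cauchy inequality and the trace inequality in $\Oa'$, we get \eqref{hardy}. Thus $b(s)/(\hbar-s)$ is integrable, and $b(s)\to0$ along a sequence $s\to\hbar$. In the limit, the identity multiplied by $\nu(c+1)$ reads
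\[
|\sa\pl_nf-\nu(c+1)f|_c^2-|\pl_nf|_{c+2}^2=\nu(c+1)b(0)\ge0,
\]
which is \eqref{square}.

For \eqref{poincare}, apply \eqref{hardy} with $c=\iota$ and the ordinary Poincar\'e inequality in $\Oa'$, first to $G_n$ and then to $G_a$ minus its mean over $\Oa'$. Subtracting a constant can only increase $|G_a|_\iota$, since $\ip{G_a}{1}_\iota=0$.
\end{proof}

\noindent{\bf The weighted embeddings.}

\begin{lem}
Let $r=k-|\al|\ge0$. Then
\begin{align}
|D^\al f|_c&\les\|f\|_k&&\text{if }c>-1\text{ and }c\ge\iota+1+\al_n-r,\label{emb2}\\
\|\sa^{\theta/2}D^\al f\|_{L^\infty}&\les\|f\|_k&&\text{if }r\ge n,\ \theta\ge0\text{ and }\theta>\iota+n+1+\al_n-r.\label{embi}
\end{align}
\end{lem}

\begin{proof}
Using \eqref{hardy} $r$ times, we get $|D^\al f|_c\les\sum_{j\le r}|\pl_n^jD^\al f|_{c+2r}$. Since $c+2r\ge\iota+1+\al_n+j$ for $j\le r$, this proves \eqref{emb2}.

For \eqref{embi}, choose $c$ with $\max\{-1,\ \iota+n+2+\al_n-r\}<c<\theta+1$. Any function $h$ of $y_n$ satisfies
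\[
\sa^\theta h^2\les h(0)^2+\int_0^\hbar\sa^{\theta-c}\,dy_n\int_0^\hbar\sa^c|h'|^2\,dy_n\les\int_0^\hbar\sa^c\big(h^2+|h'|^2\big)\,dy_n ,
\]
because $\sa^\theta$ is nonincreasing and $\theta-c>-1$. Combining this with $H^{n-1}(\mathbb T^{n-1})\subset L^\infty$, we bound the left side of \eqref{embi} by a sum of norms $|D^{\al+\beta}f|_c$ with $|\beta|\le n$ and $\beta_n\le1$. Estimate \eqref{emb2} applies to each of them.
\end{proof}

\noindent{\bf The product estimates.}

\begin{lem}
Let $n\le3$ and $N\ge[\iota]+n+3$. For $k\in\{N-1,N\}$ and $|\al|\le N$,
\begin{gather}
\|f\|_{L^\infty}\les\|f\|_k,\qquad\|fh\|_k\les\|f\|_k\|h\|_k,\label{alg}\\
|D^\al(fh)-fD^\al h|_{\iota+1+\al_n}\les\|f\|_N\|h\|_{N-1}.\label{comm}
\end{gather}
\end{lem}

\begin{proof}
The $L^\infty$ bound is \eqref{embi} with $\al=0$ and $\theta=0$. For the other two bounds we show that, for any orders $k,l$,
\begin{equation}\label{prod}
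|D^\beta f\,D^\mu h|_{\iota+1+\beta_n+\mu_n}\les\|f\|_k\|h\|_l
\end{equation}
whenever $r=k-|\beta|\ge0$, $s=l-|\mu|\ge0$ and $r+s\ge[\iota]+n+2$. Each term of the Leibniz expansions in \eqref{alg} and \eqref{comm} has this form, with $r+s\ge N-1$.

By symmetry assume $r\ge s$. Then $2r\ge n+2$, and so $r\ge n$ because $n\le3$. Put
\[
\tau=\min\{s,\ \iota+\tfrac32\},\qquad\theta=\beta_n+\tau,\qquad c=\iota+1+\mu_n-\tau .
\]
The left side of \eqref{prod} is at most $\|\sa^{\theta/2}D^\beta f\|_{L^\infty}|D^\mu h|_c$. For either value of the minimum we have $\tau+r>\iota+n+1$, so \eqref{embi} bounds the first factor. Since $c\ge-\frac12$ and $\tau\le s$, \eqref{emb2} bounds the second.
\end{proof}

\end{document}
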